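\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\noindent{\sc Proof. }}{\hfill$\Box$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}{\hfill$\Box$\par\medskip}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\ball}{{\sf B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dof}{\bf\boldmath}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Trees from Point Processes\\ without Long-Range Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holroyd and Peres showed that the points of a Poisson process in $\rd$ can be joined into a one-ended tree, or into a doubly infinite path, by a deterministic isometry-equivariant rule. We prove that for every $d\geq2$ the rule can be chosen so that the resulting graph is $\beta$-mixing at rate $\exp(-cr^d)$. This rate is optimal up to the value of $c$, and the statement fails for $d=1$. On the lattice, distant regions can be made exactly independent: for every $d\geq3$ there is an isometry-invariant, finitely dependent, one-ended spanning tree of $\zd$. The proofs use secret sharing to conceal a hierarchical construction.
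\end{abstract}

\section{Introduction}

Let $M$ be a Poisson process of intensity $1$ on $\rd$, and write $[M]$ for its set of points. A {\dof factor graph} of $M$ is a graph with vertex set $[M]$, obtained from $M$ by a measurable rule that commutes with all isometries. A locally finite tree is {\dof one-ended} if exactly one infinite self-avoiding path starts at each vertex; we always direct its edges along these paths. A {\dof directed doubly infinite path} is a copy of $\mathbb Z$ with the edges $n\to n+1$. Holroyd and Peres \cite[Theorem 1]{hp} proved that $M$ has factor graphs of both kinds.

Being a tree is a global constraint, and one might expect it to force correlations between distant parts of the graph. We show that it does not. For a graph $G$ with vertices in $\rd$ and a Borel set $A$, let $G(A)$ consist of the vertices in $A$ and the directed edges incident to them. For random elements $X,Y$, let $\beta(X,Y)$ be the total variation distance between the law of $(X,Y)$ and the product of its marginals. We write $|A|$ for volume, $A^{+r}$ for the closed $r$-neighborhood of $A$, $\ball(z,r)$ for an open ball, and $\ball(r)=\ball(0,r)$.

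\begin{thm}\label{main}
Let $d\geq2$. There are constants $C,c\in(0,\infty)$ such that $M$ has
\begin{enumerate}
\item a factor graph which is almost surely a locally finite one-ended tree, and
\item a factor graph which is almost surely a directed doubly infinite path,
\end{enumerate}
and each of these graphs $G$ satisfies
\begin{equation}\label{mix}
\beta\big(G(A),G(B)\big)\leq C\,|A^{+1}|\,\exp\big(-c\dist(A,B)^d\big)
\end{equation}
for all non-empty Borel sets $A,B$ with $A$ bounded.
\end{thm}

The set $B$ may be the entire complement of a neighborhood of $A$. Neither the rate nor the range of dimensions can be improved.

\begin{prop}\label{sharp}
Every factor graph $G$ of $M$ without isolated vertices satisfies
$$\beta\big(G(\ball(1)),G(\rd\setminus\ball(r+1))\big)\geq|\ball(1)|\,e^{-|\ball(r+1)|},\qquad r>0.$$
If $d=1$, no factor graph of either kind in Theorem \ref{main} satisfies (\ref{mix}).
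\end{prop}

This lower bound comes from large holes in $M$, and it disappears on the lattice. A random graph $G$ is {\dof finitely dependent} if there is a constant $k$ such that $G(A)$ and $G(B)$ are independent whenever $\dist(A,B)>k$.

\begin{thm}\label{lattice}
Let $d\geq2$. There are a one-ended tree and a directed doubly infinite path, each with vertex set $\zd$ and edges of bounded length, which are finitely dependent. Both are factors of i.i.d.\ labels, equivariant under all isometries of $\zd$. If $d\geq3$, the tree can be taken to be a spanning tree of the nearest-neighbor lattice.
\end{thm}

The natural weakly dependent models fall apart in high dimensions. The Poisson forest of Ferrari, Landim and Thorisson \cite{flt} is given by a local rule with a preferred direction, and is connected only for $d\leq3$. The uniform spanning forest of $\zd$ is connected only for $d\leq4$ \cite{pemantle}. Holroyd and Peres reached all dimensions by using a hierarchy of ever coarser partitions. Their theorem was extended to point processes without symmetries by Tim\'ar \cite{timar-grid}, and to amenable groups by Mellick \cite{mellick}; see \cite{timar-tree,gl} for analogues on graphs. These results give no rate of mixing. Bramson, Zeitouni and Zerner \cite{bzz} constructed directed spanning forests of $\zd$ by a multi-scale rule, and proved polynomial mixing for them. As far as we know, for $d\geq4$ no connected example with faster than polynomial mixing has been given, even with translation invariance alone. Theorem \ref{lattice} is in the spirit of the finitely dependent colorings of Holroyd and Liggett \cite{hl}, which enter its proof, although the constraint there is a local one.

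Our construction is hierarchical too, but the hierarchy is hidden. At each scale we build a network of two-way switches which simulates the network at the next scale. The state of a switch carries information about larger scales, so it is never displayed. Instead it is written as a sum modulo $2$ of random bits placed along a long \emph{cable}, and the path of the tree runs along the cable to add them up. An observer who misses one of the bits learns nothing. The cables are shaped so that any two which start near each other almost touch. Two observers separated by a small gap can therefore read only switches that are separated by a much larger gap, and this argument can be iterated. It is essential that a cable reaching to distance $R$ needs length only about $R^{2d/3}$, rather than $R^d$.

Several of the tools are borrowed. Writing a bit as a random sum is the simplest form of secret sharing (see \cite{shamir}). The routing uses Bene\v s networks \cite{benes} and the random intermediate destinations of Valiant and Brebner \cite{vb}. Towers of simulations are familiar from the work of G\'acs \cite{gacs}.

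Sections \ref{secnets} and \ref{secnetworks} provide the components, Section \ref{sechier} assembles them into a tree, and Section \ref{secind} bounds its dependence. Theorem \ref{main} and Proposition \ref{sharp} are proved in Section \ref{secpoisson}, and Theorem \ref{lattice} in Section \ref{seclattice}.

\medskip
{\noindent\bf Conventions.} From now on $d\geq2$, except in the proof of Proposition \ref{sharp}. The constants $C,c$ depend only on $d$ and may change at each occurrence. A {\dof rule} is a deterministic measurable map that commutes with isometries. It has {\dof range} $r$ if its output at $z$ is determined by its input within distance $r$ of $z$. For a random configuration $S$ on $\rd$, we write $S(A)$ for its restriction to $A$. We use three elementary properties of $\beta$.
\begin{itemize}
\item[(B1)] Suppose that, given $(X,Y)$, the elements $X'$ and $Y'$ are independent, with laws depending only on $X$ and only on $Y$ respectively. Then $\beta(X',Y')\leq\beta(X,Y)$.
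\item[(B2)] Changing $(X,Y)$ on an event of probability $p$ changes $\beta(X,Y)$ by at most $3p$.
\item[(B3)] Let $S$ be independent of $(X,Y)$, and let the sets $A$ and $B$ be functions of $X$ and $Y$ respectively. Then
$$\beta\big((X,S(A)),(Y,S(B))\big)\leq\beta(X,Y)+\sup\beta\big(S(A'),S(B')\big),$$
where the supremum is over the possible values $(A',B')$ of the pair $(A,B)$.
\end{itemize}
For (B3), first make $S(A)$ and $S(B)$ conditionally independent given $(X,Y)$, and then apply (B1).

\section{Nets and Cables}\label{secnets}

An {\dof $s$-net} is a set $N\subset\rd$ whose points are at distance at least $s$ from each other, and which comes within distance $2s$ of every point of $\rd$. Our nets always carry marks: each $x\in N$ has a {\dof label} in $[0,1]$, distinct from all the others, and a {\dof frame} $\theta_x\in O(d)$, on which isometries act through their linear parts. Restrictions of a net include the marks. The {\dof coordinates of $x$} are given by $z\mapsto\theta_x^{-1}(z-x)$.

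Ties between net points are broken by labels. Any other choice at $x$ is made by a fixed procedure in the coordinates of $x$. In this way all our constructions commute with isometries. We write $V(x)$ for the Voronoi cell of $x$.

The first lemma combines the color reduction of Linial \cite{linial} with the ruling sets of \cite{aglp}.

\begin{lemma}\label{select}
Let $\lambda\geq2$ be an integer and let $1\leq\rho\leq2$. Let $F\subset\rd$ be colored with $2^{\lambda^3}$ colors. Suppose that each point of $F$ has at most $\lambda$ others within distance $2$, none of its own color. There is a rule of range $C\log^{d+1}\lambda$ which selects a maximal subset of $F$ with all distances greater than $\rho$.
\end{lemma}

\begin{pf}
Take a prime $q\in(\lambda^4,2\lambda^4]$, and regard the colors as polynomials of degree less than $\lambda^3$ over ${\mathbb F}_q$. A point with polynomial $f$ takes the first $\zeta\in{\mathbb F}_q$ at which $f$ differs from the polynomials of all other points within distance $2$, and adopts the new color $(\zeta,f(\zeta))$. Points within distance $2$ still have different colors, and a color is now a string of $m\leq C\log\lambda$ bits.

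We select points in rounds. A round starts with the set $F'$ of points at distance more than $\rho$ from all those selected so far. For $i=1,\ldots,m$ in turn, delete each point whose $i$th bit is $1$ and which is within distance $\rho$ of a remaining point whose $i$th bit is $0$. Select the survivors. They are more than $\rho$ apart, and every point of $F'$ is within distance $2m$ of one of them. By volume, no point belongs to $F'$ in more than $(4m+1)^d$ rounds. Each round has range at most $2m+2$.
\end{pf}

A {\dof noise} $\xi$ is a Poisson process of intensity $1$ on $\rd\times[0,\infty)$, whose points independently carry a uniform label, a uniform frame, and a {\dof key}. A key is an i.i.d.\ sequence of uniform elements of ${\mathbb Z}_2\times({\mathbb R}/{\mathbb Z})$. We view $\xi$ as a marked configuration on $\rd$, and call the last coordinate time. Let $\xi^\circ$ be $\xi$ with the keys erased. We write $\delta(t)$ for any function of the form
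$$\delta(t)=C\exp\big(-\exp(c\,t^{1/(d+1)})\big).$$

\begin{lemma}\label{net}
For each $s>0$ there is a rule which selects an $s$-net $N$ from the points of $\xi^\circ$, with the following property. For all $z\in\rd$ and $t\geq1$, the restriction $N(\ball(z,s))$ agrees with a function of $\xi^\circ(\ball(z,ts))$ outside an event of probability at most $\delta(t)$.
\end{lemma}

\begin{pf}
By rescaling space and time we may take $s=1$. At stage $k=1,2,\ldots$, put $\lambda=\lceil\exp(2^k)\rceil$ and $\rho_k=2-2^{1-k}$. Let $F_k$ be the set of points with time at most $\sqrt\lambda$, colored by the first $\lambda^3$ binary digits of their labels. Call a point of $F_k$ faulty if the hypothesis of Lemma \ref{select} fails at it. Discard the faulty points, and those within distance $\rho_k$ of a point selected earlier. Apply Lemma \ref{select} to the rest, with $\rho=\rho_k$. Let $N$ be the set of all points ever selected.

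Outside an event of probability at most $C\exp(-\lambda^{1/3})$, there is no faulty point in $\ball(z,2)$, and every point of $\ball(z,1)$ is within distance $2^{-k}$ of $F_k$. Then every point of $\ball(z,1)$ is within distance $\rho_k+2^{-k}=\rho_{k+1}$ of a selected point, and no later stage selects anything in $\ball(z,1)$. The first $k$ stages together have range $C2^{k(d+1)}$, and the lemma follows.
\end{pf}

Next we lay out long paths of a prescribed shape by a rule of short range.

\begin{lemma}\label{cables}
Let $\ell\geq C$ and $k\geq\ell^C$ be integers. There is a rule of range $Cs$ which places at most $Ck\ell^{2d}$ {\dof posts} at each point of an $s$-net, and links them into disjoint directed paths of at most $C\ell^{2d}$ posts, linked posts being within distance $5s$. At each net point it designates $k$ posts that begin paths; these paths are called {\dof cables}. Every cable starting at $x$ has
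\begin{enumerate}
\item a post within distance $Cs$ of each point of $\ball(x,\ell^2s)$, and
\item a post within distance $\ell^2s/2$ of each point of $\ball(x,\ell^3s)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Take $s=1$. Fix a nearest-neighbor walk $0=w_0,w_1,\ldots,w_T$ in $\zd$ which visits all points of
$$\zd\cap[-\ell^2,\ell^2]^d\qquad\text{and}\qquad\lfloor\ell^2/(4d)\rfloor\,\zd\cap[-2\ell^3,2\ell^3]^d.$$
We can do this with $T\leq C(\ell^{2d}+\ell^{d+2})\leq C\ell^{2d}$. It suffices to arrange that for each cable from $x$ there is $\theta\in O(d)$ such that its $t$th post is within distance $6$ of $x+\theta w_t$ for $0\leq t\leq T$.

Give $\rd\times O(d)$ the maximum of the Euclidean and operator distances, and the product $\mu$ of Lebesgue and Haar measures. The maps $\phi_t(z,\theta)=(z+\theta(w_{t+1}-w_t),\theta)$ preserve $\mu$. Let $\eta=T^{-2}$. The closure of $V(x)$ is convex, contains $\ball(x,1/2)$, and lies within distance $2$ of $x$. Hence, using a maximal $(\eta/2)$-separated subset, we can partition $V(x)\times O(d)$ into at most $D=T^C$ pieces, each of diameter at most $\eta$ and measure at least $1/D$.

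Let $\Lambda_t=C_1k(1+1/T)^t$, where $C_1=1+2/|\ball(1/2)|$. For $0\leq t\leq T$, give each piece $Q$ exactly $\lfloor\Lambda_t\mu(Q)\rfloor$ posts of type $t$, located at its net point. Each net point gets at most $CkT$ posts. At least $k$ have type $0$, and we designate $k$ of those.

For $t<T$ and each pair of pieces $Q,Q'$, reserve for $Q$ a set of $\lceil\Lambda_t\mu(\phi_t(Q)\cap Q')\rceil$ posts of type $t+1$ in $Q'$. These sets can be chosen disjoint. Indeed, the total number requested from $Q'$ is at most
$$\Lambda_t\mu(Q')+CD\leq\Lambda_{t+1}\mu(Q')-1,$$
because $k\geq CTD^2$. At least $\Lambda_t\mu(Q)$ posts are reserved for $Q$, so we can link the posts of type $t$ in $Q$ to distinct posts reserved for $Q$. Links have length at most $5$, and the rule has range $C$.

Suppose that a cable passes through the pieces $Q_0,\ldots,Q_T$. Choose $(z_t,\vartheta_t)\in Q_t$, with $\phi_t(z_t,\vartheta_t)\in Q_{t+1}$ for $t<T$. Then $\|\vartheta_t-\vartheta_0\|\leq t\eta$, and so $\|z_t-z_0-\vartheta_0w_t\|\leq t\eta+t^2\eta\leq2$. Each $z_t$ is within distance $2$ of the corresponding post, so $\theta=\vartheta_0$ works.
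\end{pf}

\section{Networks}\label{secnetworks}

Let $\Delta=21^d+3$. A {\dof network} on an $s$-net is a directed graph with a finite non-empty list of {\dof nodes} at each net point, the first of which is called the {\dof collector}. We require that edges have length at most $10s$, that each node has one or two outgoing edges and at most $\Delta$ incoming edges, and that each collector has at most $\Delta-1$ incoming edges. The {\dof size} of a network is the largest number of nodes at a point.

Outgoing edges are numbered from $0$, and a node with two of them is a {\dof switch}. A {\dof setting} assigns to each node a {\dof bit}, which selects one of its outgoing edges. The {\dof trajectory} of a node starts at that node and follows the selected edges.

The next lemma provides a network which depends only on its own net, but can simulate any network of a given size on a coarser net.

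\begin{lemma}\label{route}
Let $b\geq C$ and $n\geq b^{2d}$. There is a rule of range $Cs$ which builds on any $s$-net $N$ a network $L$ of size at most $Cnb^{1-d}\log n$. Its collectors have at most $\Delta-2$ incoming edges, and at each point between $1$ and $Cnb^{-d}$ of its switches are designated as {\dof hosts}.

A further rule takes any network $P$ of size at most $n$ on a $bs$-net $N^+$, with a setting $\sigma$, identifies the nodes of $P$ with distinct hosts within distance $2bs$, and chooses a setting of $L$, so that the following hold.
\begin{enumerate}
\item The host identified with $w$ has bit $\sigma(w)$. The identifications and all other bits at $x\in N$ do not depend on $\sigma$. They are determined by $N$ within distance $Cs$ of $x$, and by $N^+$ and $P$ within distance $Cbs$ of $x$.
\item The trajectory in $L$ of a node of $P$ avoids the collectors of $L$, and the nodes of $P$ on it form its trajectory in $P$.
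\item Every trajectory reaches a node of $P$, within a number of steps bounded in terms of $n$ and $d$. The trajectory of the collector at $x$ reaches the collector of $P$ at a point $X\in N^+$ with $\|x-X\|\leq Cbs$. If $N^+$ has a point within distance $bs/3$ of $x$, then $X$ is that point.
\item Say that $v$ {\dof feeds} a node $w$ of $P$ if the trajectory of $v$ reaches $w$ before meeting any other node of $P$ or any collector of $L$. At most $Cb\log n$ nodes feed $w$, and at most $\Delta$ edges lead from hosts to nodes that feed $w$.
\end{enumerate}
\end{lemma}

\begin{pf}
Take $s=1$. We use the following theorem of Bene\v s \cite{benes}; see also \cite[Section 3.2]{leighton}. If $m$ is a power of $2$, there is a directed graph consisting of $2\log_2m+1$ layers of $m$ nodes, with edges from each layer to the next and with in- and out-degrees at most $2$, in which every bijection from the first layer (the inputs) to the last (the outputs) is realized by $m$ node-disjoint paths.

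\emph{The network.} Let $h=\lceil Cnb^{-d}\rceil$ and $q=\lceil Cnb^{1-d}\rceil$, and let $m$ be the least power of $2$ exceeding $C(h+q)$. Call $y\in N$ a neighbor of $x\in N$ if $\|x-y\|\leq10$, allowing $y=x$. There are at most $21^d$ neighbors.

At each $x$ place a collector, $h$ hosts, a Bene\v s graph, and a \emph{drain}, which is a directed path of $m$ nodes leading into the collector. The collector has one outgoing edge and each host has two; these go to distinct inputs at $x$. Each output has an edge to its own node of the drain. Some outputs have a second edge, as follows. For each neighbor $y$, there are $q$ outputs leading to $q$ inputs at $y$ reserved for them (we call these edges \emph{lanes}), and one output leading to the collector of $y$. For each host at $x$, there are $\Delta$ outputs leading to it. This defines $L$.

\emph{Routes.} Let $\pi(z)$ be the point of $N$ nearest to $z$. The \emph{sites} of $X\in N^+$ are the points of $X+\theta_X(\zd\cap\ball(b))$. Distribute the nodes at $X$ as evenly as possible among these sites, putting the collector at $X$ itself. Identify a node having site $p$ with a host at $\pi(p)$. There are enough hosts for this.

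For each edge of $P$ leaving a node at $X$, choose a site $z$ of $X$, and draw the broken line from the site of the tail through $z$ to the site of the head. We claim that the choices can be made so that at most $Cnb^{1-d}$ of these lines pass within distance $2$ of any one point.

To see this, make the choices uniformly and independently. All the lines lie in $\ball(X,11b)$. By comparison with the volume of a cone, the segment from an endpoint $p$ to $z$ passes within distance $2+\sqrt d$ of a given point $y$ with probability at most $C(1+\|y-p\|)^{1-d}$. Since degrees are bounded, a unit ball contains at most $Cnb^{-d}$ endpoints, counted with multiplicity. Hence the expected number of lines passing that close to $y$ is at most $Cnb^{1-d}$. By the Chernoff bound, the number exceeds a larger multiple of $nb^{1-d}$ with probability at most $e^{-b}$. A union bound over $Cb^d$ points $y$ of $X+\theta_X\zd$ proves the claim. Take the first good choice among the finitely many possibilities.

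Divide each segment into the least possible number of equal parts of length at most $1$, and apply $\pi$ to the division points and endpoints. This gives each edge of $P$ a \emph{route}: a sequence of at most $Cb$ points of $N$, each a neighbor of the last, from the host of its tail to the host of its head. If the constant in $q$ is large enough, each point of $N$ occurs at most $q$ times in all the routes together.

Order the edges of $P$ by the label and list position of the tail, and then by edge number. Order the steps of routes from $x$ to $y$ by their edges, and then by position in the route, and give the $i$th step the $i$th lane. Similarly, give the edges entering a node of $P$ distinct outputs leading to its host.

\emph{The setting.} For each passage of a route through $x$, match the input by which it arrives with the output by which it leaves. We also match the input of the collector at $x$. Let $X$ be the point of $N^+$ nearest to $x$. If $x=\pi(X)$, match this input with a free output leading to the host of the collector of $X$; one exists because that collector has at most $\Delta-1$ incoming edges. Otherwise match it with the output leading to the collector of the neighbor of $x$ nearest to $X$.

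Extend this partial matching to a bijection, and set the Bene\v s graph to realize it. Outputs in the partial matching select their second edges, and the other outputs select the drain. Occupied hosts copy $\sigma$, and unoccupied ones have bit $0$.

Properties (i) and (ii) are immediate. A node of $L$ which is not in $P$ either lies on the route of an edge, or lies on the path that follows a collector, or flows into a collector. This gives (iv).

For (iii) it remains to follow the moves between collectors. If $\|x-X\|>8$, the next collector is closer to $X$ by at least $1$. If $\|x-X\|\leq8$, the trajectory goes to $\pi(X)$, if it is not already there, and then to the collector of $X$. So it arrives after at most $2b+2$ moves. If $\|x-X\|\leq b/3$, then $X$ remains the nearest point of $N^+$ throughout.
\end{pf}

\section{The Hidden Hierarchy}\label{sechier}

Define
$$a_j=2^j,\qquad n_j=2^{j(j-1)/2},\qquad s_j=n_j^{69},\qquad s_j'=a_j^{30}s_j.$$
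Thus $n_{j+1}=a_jn_j$ and $s_{j+1}=a_j^{39}s'_j$. We write $a$ for $a_j$ when the level $j$ is clear. We use only levels $j\geq j_0$, where $j_0=j_0(d)$ is large enough for the inequalities below; the constants in those inequalities do not depend on $j_0$. Since $n_j$ grows faster than any power of $a_j$, the hypotheses of Lemmas \ref{cables} and \ref{route} hold wherever we apply them.

Suppose that for each $j\geq j_0$ we are given a random $s_j$-net $N_j$, whose points carry keys, and a random $s'_j$-net $N'_j$. Assume that these data are jointly invariant in law under translations by $\zd$, and that the nets $N'_j$ are independent.

Let $L'_j$ be the network on $N'_j$ given by Lemma \ref{route} with $b=a^{39}$ and $n=n_{j+1}$. Its size is at most $n'=\lceil Cj^2a^{39-39d}n_{j+1}\rceil$. Let $L_j$ be the network on $N_j$ given by Lemma \ref{route} with $b=a^{30}$ and $n=n'$. At each point it has at most
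$$\lceil Cj^4a^{69-69d}n_{j+1}\rceil\text{ nodes}\qquad\text{and}\qquad\lceil Cj^2a^{39-69d}n_{j+1}\rceil\text{ hosts}.$$
Apply Lemma \ref{cables} twice to $N_j$, with $k$ equal to these two numbers, and with $\ell=a^{16}$ and $\ell=a^{24}$ respectively. Call the resulting cables {\dof short} and {\dof long}. Give each host of $L_j$ its own long cable, and each other switch its own short cable, starting at its location. (The purpose of the intermediate net $N'_j$ is to reduce the number of long cables needed.)

We now enlarge $L_j$ to a network $P_j$ on $N_j$, with the same collectors. For each post $\alpha$ add three nodes $f_\alpha,g_\alpha^0,g_\alpha^1$. Write $\alpha^+$ and $\alpha^-$ for the next and previous posts on its path. If $\alpha$ begins its path, add two more nodes $g^0_{\alpha^-},g^1_{\alpha^-}$ at the location of $\alpha$, called the \emph{exits} of the path. The edges are as follows.
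\begin{itemize}
\item The node $f_\alpha$ leads to $f_{\alpha^+}$, or to $g^0_\alpha$ if $\alpha$ ends its path.
\item For each post $\alpha$ and $i,e\in{\mathbb Z}_2$, edge $e$ of $g^i_\alpha$ leads to $g^{i+e}_{\alpha^-}$.
\item Let $v$ be a switch of $L_j$ whose cable begins at $\alpha$. Its two edges are replaced by one edge to $f_\alpha$, and the exit $g^e_{\alpha^-}$ leads to the head of the former edge $e$ of $v$.
\item All remaining exits at a net point are joined into a path leading to its collector.
\end{itemize}
The degree conditions hold, and $P_j$ is obtained from $N_j$ by a rule of range $Cs_j$. Since $d\geq2$, its size is at most
$$Cj^4\big(a^{69-37d}+a^{39-21d}\big)n_{j+1}\leq Cj^4a^{-3}n_{j+1}\leq n_j.$$
So Lemma \ref{route} applies at every level, and identifies the node sets as
$$\cdots\subset P_{j+1}\subset L'_j\subset L_j\subset P_j\subset\cdots\subset P_{j_0}.$$

A setting $\sigma_{j+1}$ of $P_{j+1}$ induces a setting of $L'_j$, and hence a setting $\tau$ of $L_j$. From this we obtain a setting $\sigma_j$ of $P_j$. The $i$th post $\alpha$ at a net point receives the $i$th entry $(\bar\epsilon_\alpha,u_\alpha)$ of the key at that point. Put $\epsilon_\alpha=\bar\epsilon_\alpha$, except at the first post of the cable of each switch $v$, where the value is chosen to make
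\begin{equation}\label{share}
\sum_{\alpha\in\text{cable of }v}\epsilon_\alpha=\tau(v)\pmod2.
\end{equation}
Give $g^0_\alpha$ and $g^1_\alpha$ the bit $\epsilon_\alpha$. The trajectory from $v$ goes out along its cable, adds up the bits $\epsilon_\alpha$ on the way back, and leaves by exit $\tau(v)$. Thus it visits the same nodes of $L_j$ as the trajectory in $L_j$.

\begin{lemma}\label{tree}
Almost surely there is a unique sequence of settings $(\sigma_j)_{j\geq j_0}$ in which each $\sigma_j$ is induced by $\sigma_{j+1}$. The edges selected by $\sigma_{j_0}$ form a one-ended tree $\cal T$ on the nodes of $P_{j_0}$.
\end{lemma}

\begin{pf}
We use the following case of the mass transport principle (see \cite[Lemma 5]{hp}). If two random sets of nodes and an at most $m$-to-one map between them are jointly invariant under $\zd$, then the intensity of the domain is at most $m$ times that of the target. The intensity of $P_J$ is at most $Cn_Js_J^{-d}=Cn_J^{1-69d}$.

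By Lemma \ref{route} (i) and (\ref{share}), given the nets and keys, each bit of $\sigma_j$ depends on at most one bit of $\sigma_{j+1}$, and at most two bits depend on any given one. So the nodes of $P_j$ whose chain of dependence reaches level $J$ have intensity at most $C2^{J-j}n_J^{1-69d}$, which tends to $0$ as $J\to\infty$. Almost surely all chains terminate. This gives existence and uniqueness.

Call a node of $P_j$ \emph{stray} if its trajectory visits no collector of any $L_i$ or $L'_i$ with $i\geq j$. Let $\lambda_j$ be the intensity of such nodes. Each stray node of $L'_j$ feeds a stray node of $P_{j+1}$, so by Lemma \ref{route} (iv) the stray nodes of $L'_j$ have intensity at most $Cj^2a^{39}\lambda_{j+1}$. Each stray node of $L_j$ feeds one of these. Every other stray node of $P_j$ belongs to the cable or exits of a switch which has an edge, in $L_j$, to a stray node. By Lemma \ref{route} (iv) again, each stray node of $L'_j$ accounts in this way for at most $Cj^2a^{30}$ nodes of $L_j$, at most $Cj^2a^{30}$ short cables, and at most $\Delta$ long cables. Therefore
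$$\lambda_j\leq Cj^4a^{39}\big(a^{30+32d}+a^{48d}\big)\lambda_{j+1}\leq a_j^{69d-2}\lambda_{j+1}.$$
It follows that $\lambda_{j_0}\leq n_J^{69d-2}\cdot Cn_J^{1-69d}\to0$. Almost surely there are no stray nodes.

Suppose that $v$ lies on a cycle of $\cal T$ or has infinitely many descendants. Then $v$ is the end of arbitrarily long segments of trajectories. By Lemma \ref{route} (iii), for every $J$ it lies on the trajectory of a node of $P_J$. By Lemma \ref{route} (ii), that trajectory avoids all collectors of levels below $J$. Hence $v$ is stray, which is impossible. So every component of $\cal T$ is a one-ended tree.

Finally, take any two nodes. Their trajectories reach collectors. By Lemma \ref{route} (iii), for all large $J$ each of them reaches a collector of $L_J$ at a point of $N_J\cap\ball(Cs_J)$. The events $\{N'_J\cap\ball(s'_J/4)\neq\emptyset\}$ are independent. Each has probability at least $c$, because $C$ integer translates of $\ball(s'_J/4)$ cover $\ball(3s'_J)$. So infinitely many occur. When one occurs with $J$ large, both collectors are within distance $s'_J/3$ of the same point of $N'_J$, and the two trajectories meet at its collector.
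\end{pf}

\section{Independence}\label{secind}

We now produce all the nets and keys from a single noise $\xi=\xi_{j_0}$. An observer of a factor graph also sees the randomness from which it was made, so the randomness for the higher levels must be hidden as well.

Fix an isomorphism of probability spaces (modulo null sets) $\Psi$ from ${\mathbb R}/{\mathbb Z}$ to the space of noise configurations. Given a noise $\xi_j$, obtain $N_j$ and $N'_j$ from $\xi_j^\circ$ by Lemma \ref{net}, and take the keys from $\xi_j$. For $x\in N_j$, let $U_x$ be the sum of the $u_\alpha$ over the cable of the first host at $x$. Define $\xi_{j+1}$ on the cell $V(x)$ to be the restriction of $\Psi(U_x)$, read in the coordinates of $x$.

The cables are disjoint, so given $\xi_j^\circ$ the $U_x$ are independent and uniform. Hence $\xi_{j+1}$ is a noise independent of $\xi^\circ_j$. By induction all the $\xi^\circ_j$ are independent, and Section \ref{sechier} applies.

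Let $S_j(A)$ consist of $\xi_j(A)$, $N_j(A)$, and the nodes of $P_j$ at points of $N_j(A)$, with their outgoing edges and bits. The configuration $S_j$ is a function of $\xi_j$. Put
$$\beta_j(A,B)=\beta\big(S_j(A),S_j(B)\big).$$
The following lemma is the heart of the proof.

\begin{lemma}\label{step}
Let $A$ be bounded and $\dist(A,B)\geq a_js_j$. Define
$$\hat A=\{z\in A:\dist(z,B)\geq a_js'_j\},\qquad
\Gamma_A=\big(\xi^\circ_j(A),\,N_j(A^{+Cs_j}),\,N'_j(\hat A^{+Cs'_j})\big),$$
and define $\hat B$ and $\Gamma_B$ symmetrically. Then
$$\beta_j(A,B)\leq\beta(\Gamma_A,\Gamma_B)+\sup\beta_{j+1}(A',B'),$$
where the supremum is over $A'\subset A^{+Cs_{j+1}}$ and $B'\subset B^{+Cs_{j+1}}$ with $\dist(A',B')\geq a_{j+1}s_{j+1}$. If $A$ has diameter at most $s_{j+1}$, the last term may be omitted.
\end{lemma}

\begin{pf}
Say that a cable lies in a set if all its posts do. Links have length at most $5s_j$, so a cable which lies in $A\cup B$ lies in $A$ or in $B$. From $\Gamma_A$ we can determine the posts, nodes and edges in $A$, and which cables lie in $A$. Let $Y_A$ consist of $\Gamma_A$, the bits $\tau(v)$ of the switches whose cables lie in $A$, and the sums $U_x$ whose cables lie in $A$. Define $Y_B$ likewise.

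Condition on $\xi^\circ_j$ and all the $U_x$. This determines $\xi_{j+1}$ and $\tau$. Along the cable of a switch, the vector $(\epsilon_\alpha)$ is now uniform subject to (\ref{share}). Along a cable defining some $U_x$, the vector $(u_\alpha)$ is uniform subject to its sum. All other entries of the keys, including the overwritten bits $\bar\epsilon_\alpha$, are uniform. All these vectors and entries are independent.

If a vector over a compact abelian group is uniform subject to its sum, then any proper subset of its coordinates is i.i.d.\ uniform. So the only constraints that affect the entries in $A\cup B$ are those of cables lying in $A$ or in $B$. Thus $S_j(A)$ and $S_j(B)$ are conditionally independent, with laws depending only on $Y_A$ and $Y_B$ respectively. By (B1),
\begin{equation}\label{first}
\beta_j(A,B)\leq\beta(Y_A,Y_B).
\end{equation}

Consider a cable which lies in $A$ and starts at $x$. By Lemma \ref{cables} (i), every point of $\ball(x,\ell^2s_j)$ is within distance $Cs_j<as_j$ of $A$, and so is not in $B$. Hence
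\begin{equation}\label{far}
\dist(x,B)\geq\ell^2s_j\geq a^{32}s_j,
\end{equation}
and in particular $x\in\hat A$. Let $A'$ be the union of the balls of radius $Cs_{j+1}$ around the starting points of the long cables lying in $A$. It is a function of $\Gamma_A$. Define $B'$ likewise.

We apply Lemma \ref{route} (i) to a switch $v$ whose cable lies in $A$. If $v$ is not a host, $\tau(v)$ is determined by $N_j$ within distance $Cs_j$ and by $N'_j$ within distance $Cs'_j$, since $L'_j$ is built from $N'_j$ alone. Thus $\tau(v)$ is determined by $\Gamma_A$. If $v$ is a host, a second application shows that $\tau(v)$ is determined by $\Gamma_A$ and $S_{j+1}(A')$.

Moreover, given $\xi_j^\circ$ and $\xi_{j+1}$, the $U_x$ are independent, and the law of $U_x$ depends only on $x$, $\theta_x$, $V(x)$ and $\xi_{j+1}(V(x))$. So (B1) gives
$$\beta(Y_A,Y_B)\leq\beta\big((\Gamma_A,S_{j+1}(A')),(\Gamma_B,S_{j+1}(B'))\big).$$
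Since $S_{j+1}$ is independent of $\xi_j^\circ$, the required inequality follows from (\ref{first}) and (B3), provided that $A'$ and $B'$ are always far enough apart.

Let long cables starting at $x$ and $y$ lie in $A$ and $B$ respectively. If $\|x-y\|<\ell^3s_j$, where $\ell=a^{24}$, then by Lemma \ref{cables} (ii) the second cable has a post within distance $\ell^2s_j/2$ of $x$. That post lies in $B$, contradicting (\ref{far}). Hence $\|x-y\|\geq a^{72}s_j=a^3s_{j+1}$, and
$$\dist(A',B')\geq(a^3-C)s_{j+1}\geq a_{j+1}s_{j+1}.$$
Finally, a long cable has diameter greater than $s_{j+1}$. If $A$ has diameter at most $s_{j+1}$, then $A'$ is empty.
\end{pf}

\begin{lemma}\label{mixing}
The configuration $S=S_{j_0}$ satisfies (\ref{mix}).
\end{lemma}

\begin{pf}
Fix $A,B$, and put $r=\dist(A,B)$. We may assume that $r\geq a_{j_0}s_{j_0}$. Let $K$ be twice the constant in Lemma \ref{step}. Call a pair $(A_j,B_j)$ \emph{admissible} at level $j$ if
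$$A_j\subset A^{+Ks_j},\qquad B_j\subset B^{+Ks_j},\qquad\dist(A_j,B_j)\geq a_js_j.$$
Its distance is then also at least $\max(a_js_j,r-2Ks_j)\geq r/2$. Lemma \ref{step} leads from admissible pairs at level $j$ to admissible pairs at level $j+1$, and for large $j$ its last term is absent. Pairs with an empty member contribute nothing. We claim that every other admissible pair satisfies
\begin{equation}\label{geom}
\beta(\Gamma_{A_j},\Gamma_{B_j})\leq|A^{+1}|\,\delta(\kappa_j),\qquad\text{where }\kappa_j=\max(2^j,r/s_{j+1}).
\end{equation}

Let $H$ be the set of points closer to $A_j$ than to $B_j$. For $t\in\{s_j,s'_j\}$, cover $\rd$ by the balls $\ball(z,t)$ with $z\in(t/\sqrt d)\zd$. Consider those in which part of the $t$-net is recorded by $\Gamma_{A_j}$ or $\Gamma_{B_j}$. The center $z$ of such a ball is within distance $Ct$ of one of the two sets, and its distance $\rho(z)$ from the other is at least $t\kappa_j/4$. So $\ball(z,\rho(z)/3)$ lies in $H$ if $z$ is near $A_j$, and outside $H$ if $z$ is near $B_j$.

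In each of these balls, replace the net by its approximation from Lemma \ref{net} using $\xi_j^\circ(\ball(z,\rho(z)/3))$. This turns $\Gamma_{A_j}$ and $\Gamma_{B_j}$ into functions of $\xi_j^\circ(H)$ and $\xi_j^\circ(\rd\setminus H)$, which are independent. The number of centers with $\rho(z)\leq yt$ is at most $C|A^{+Cyt}|/t^d\leq Cy^d|A^{+1}|$. Summing the errors $\delta(\rho(z)/(3t))$ over dyadic ranges of $y$ and using (B2) gives (\ref{geom}), with new constants in $\delta$.

If $s_{j+1}\leq\sqrt r$ then $\kappa_j\geq\sqrt r$. Otherwise $j\geq c\sqrt{\log r}$. In either case $\kappa_j\geq\max\big(2^j,\exp(c\sqrt{\log r})\big)$. Therefore
$$\beta_{j_0}(A,B)\leq|A^{+1}|\sum_{j\geq j_0}\delta(\kappa_j)\leq C|A^{+1}|\exp(-r^d).$$
\end{pf}

\section{Poisson Trees}\label{secpoisson}

It remains to obtain the noise from $M$, and to move $\cal T$ onto the points of $M$. Say that a configuration $Y$ is {\dof nearly local} in $X$ if, for all $z$ and $r\geq1$, the restriction $Y(\ball(z,1))$ agrees with a function of $X(\ball(z,r))$ outside an event of probability at most $C\exp(-cr^d)$.

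\begin{lemma}\label{local}
If $X$ satisfies (\ref{mix}) and $Y$ is nearly local in $X$, then $Y$ satisfies (\ref{mix}).
\end{lemma}

\begin{pf}
We may assume that $r=\dist(A,B)$ is large. Cover $\rd$ by unit balls centered on a grid. In the balls meeting $A$, approximate $Y$ using radius $r/4$. In each ball $\ball(z,1)$ meeting $B$, use radius $\dist(z,A)/4$. The total probability of error is at most $C|A^{+1}|\exp(-cr^d)$. The approximations are functions of $X(A^{+r/3})$ and $X(\rd\setminus A^{+2r/3})$ respectively. Now use (B1), (B2), and $|A^{+(1+r/3)}|\leq Cr^d|A^{+1}|$.
\end{pf}

We extract randomness from isolated local patterns, an idea used by Holroyd, Lyons and Soo \cite{hls}.

\begin{lemma}\label{extract}
There is a rule which produces a noise $\xi$ from $M$, with the following property. On an enlarged probability space there is a Poisson process $\tilde M$, independent of $\xi$, such that $M$ is nearly local in $(\tilde M,\xi)$.
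\end{lemma}

\begin{pf}
Call a pair of points of $M$ \emph{close} if their distance is less than $1$. Call a close pair with midpoint $z$ \emph{special} if $\ball(z,3)$ contains no other point of $M$, and no other close pair has its midpoint within distance $10$ of $z$. Let $Z$ be the set of special midpoints. The \emph{skeleton} of $M$ is obtained by forgetting the lengths of the special pairs, while keeping their midpoints and directions, and all other points.

Changing the length of a special pair within $(0,1)$ does not change which pairs are close or special. Also, the map $(x,y)\mapsto((x+y)/2,x-y)$ preserves Lebesgue measure. Applying this change of variables to the points in a large box shows that, given the skeleton, the $d$th powers $W_z$ of the lengths are independent and uniform on $(0,1)$.

Give $z\in Z$ a frame by applying the Gram--Schmidt procedure to the vectors from $z$ to the $d$ nearest other points of $Z$, in order of distance. This is almost surely well defined. Let $\zeta_z$ be $\Psi(W_z)$, read in the coordinates of $z$. Let $\xi$ equal $\zeta_z$ on the Voronoi cell $V(z)$ of $z$ in $Z$. Then $\xi$ is a noise.

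Take a noise $\xi'$ independent of $M$. Let $\tilde\zeta_z$ equal $\xi'$ on $V(z)$ and $\zeta_z$ elsewhere. Given the skeleton, $\xi$ and all the $\tilde\zeta_z$ are independent noises. Let $\tilde W_z$ correspond to $\tilde\zeta_z$ as $W_z$ does to $\zeta_z$, and build $\tilde M$ from the skeleton and the $\tilde W_z$. Then $\tilde M$ is a Poisson process independent of $\xi$.

The processes $M$ and $\tilde M$ have the same skeleton, and $W_z$ can be recovered from $\tilde W_z$, the frame and cell of $z$, and $\xi(V(z))$. So for large $r$, we can recover $M(\ball(y,1))$ from $\tilde M$ and $\xi$ in $\ball(y,r)$, provided that every ball of radius $r/(100d)$ inside $\ball(y,r)$ meets $Z$. This fails with probability at most $C\exp(-cr^d)$, since $Z$ has positive intensity and is obtained from $M$ by a rule of bounded range.
\end{pf}

From now on write $s=s_{j_0}$ and $n=n_{j_0}$. Give each node $v$ of $\cal T$ two {\dof tokens} $v^-,v^+$ at its location. Suppose that $\varphi$ is an injection from the tokens into a locally finite set $W\subset\rd$. For $p\in W$, let $o(p)$ be the collector at the point of $N_{j_0}$ nearest to $p$. We define two graphs on $W$.

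The graph $G_1$ has an edge $\varphi(v^-)\to\varphi(w^-)$ for each edge $v\to w$ of $\cal T$, and an edge $p\to\varphi(o(p)^-)$ for each $p$ not of the form $\varphi(v^-)$. It is $\cal T$ with finitely many leaves added at each vertex, and so is a locally finite one-ended tree.

For $G_2$ we use depth-first search, as in \cite{flt,hp}. Order the children of each node by label and list position. Let $v^-$ be followed by $w^-$ if $w$ is the first child of $v$, and by $v^+$ if $v$ has no children. Let $v^+$ be followed by $w^-$ if $w$ is the next sibling of $v$; if there is no next sibling, let it be followed by $w^+$, where $w$ is the parent. The tokens of $v$ and its descendants form a finite path from $v^-$ to $v^+$, which lies in the interior of the corresponding path for the parent. Any two nodes have a common ancestor, so the tokens form a single directed doubly infinite path. Transfer it to $W$ by $\varphi$. Insert each point $p$ outside the range of $\varphi$ just after $\varphi(o(p)^-)$, ordering the points inserted at one place lexicographically in the coordinates of the net point. The result is $G_2$.

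\begin{pfof}{Theorem \ref{main}}
Take $\xi$ and $\tilde M$ from Lemma \ref{extract}, and construct $S$ and $\cal T$ from $\xi$. By Lemma \ref{mixing} and independence, $(\tilde M,S)$ satisfies (\ref{mix}). Since $S$ includes $\xi$, Lemma \ref{local} shows that $(M,S)$ does too. So it suffices to give a rule for an injection $\varphi$ into $[M]$ such that $G_1$ and $G_2$ are nearly local in $(M,S)$.

A ball of radius $\rho\geq s$ contains at most $C\eta\rho^d$ tokens, where $\eta=n/s^d$ is small because $j_0$ is large. We assign points to tokens in stages $i=0,1,\ldots$. Let $t_i=4^is$ and $r_i=100\cdot8^is$, and let $Q_i$ be the $t_i$-net obtained from $\xi^\circ$ by Lemma \ref{net}. At most $D_i=C2^{id}$ points of $Q_i$ lie within distance $r_i$ of any point.

At stage $i$, each $y\in Q_i$ divides the unassigned points of $M$ in its cell as evenly as possible among the points of $Q_i$ within distance $r_i$. Each $y\in Q_i$ then assigns the points offered to it to distinct unassigned tokens in its cell, until one or the other runs out. A point assigned at stage $i$ is within distance $2r_i$ of its token.

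Suppose that $\ball(z,r_i/2)$ contains at least half its expected number of points. At most $C\eta r_i^d$ of them were assigned before stage $i$. So any point of $Q_i$ whose cell meets $\ball(z,t_i)$ is offered at least
$$(c-C\eta)r_i^d/D_i-D_i\geq c\,t_i^d$$
points. This exceeds the number of tokens in its cell, which is at most $C\eta t_i^d$. Let $E_i(z)$ be the event that all tokens in $\ball(z,100r_i)$ are assigned by the end of stage $i$. The Chernoff bound and a union bound show that $E_i(z)$ fails with probability at most $C\exp(-cr_i^d)$. In particular, almost surely every token is assigned, and this defines $\varphi$.

The event $\bigcap_{k\geq i}E_k(z)$ also fails with probability at most $C\exp(-cr_i^d)$. When it holds, no point of $\ball(z,10r_i)$ is assigned at a stage $k+1>i$, because its token would lie in $\ball(z,26r_k)$. The restrictions of $G_1$ and $G_2$ to $\ball(z,1)$ can then be read off after stage $i$, from $M$, $S$ and $Q_0,\ldots,Q_i$ in $\ball(z,Cr_i)$. By Lemma \ref{net}, these nets agree there with a function of $\xi$ in a ball of twice the radius, outside an event of probability at most $C(i+1)r_i^d\,\delta(2^i)\leq C\exp(-r_i^d)$. Since $r_{i+1}=8r_i$, both graphs are nearly local in $(M,S)$.
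\end{pfof}

\begin{pfof}{Proposition \ref{sharp}}
Let $A=\ball(1)$ and $B=\rd\setminus\ball(r+1)$. Consider the event that an endpoint of an edge of $G(A)$ is one of the points of $[M]\cap B$ recorded in $G(B)$. Under the product of the marginals it has probability $0$, since a Poisson process avoids any given countable set. Hence $\beta(G(A),G(B))$ is at least the probability that an edge joins $A$ to $B$. Such an edge exists whenever $\ball(r+1)$ contains exactly one point of $M$ and that point lies in $A$. This gives the lower bound.

Now let $d=1$, and suppose that a graph of either kind satisfies (\ref{mix}). By the same observation and the Borel--Cantelli lemma, only finitely many edges cross the origin. So the directed ray from any vertex tends to $+\infty$ or to $-\infty$, and the limit is the same for all vertices. By ergodicity under translations the limit is deterministic. This contradicts invariance under reflection.
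\end{pfof}

\section{Lattice Trees}\label{seclattice}

On the lattice we can make the nets exactly finitely dependent. A random coloring of a graph is {\dof $k$-dependent} if its restrictions to sets at graph distance greater than $k$ are independent. Holroyd and Liggett \cite{hl} proved that $\mathbb Z$ has a stationary $1$-dependent proper $4$-coloring. The following consequence is a version of a result of Tim\'ar \cite{timar-color}, whose idea of decomposing the graph into paths we follow.

\begin{lemma}\label{color}
A countable graph of maximum degree $\lambda$ has a $2$-dependent proper coloring with $4^{\lambda^2}$ colors which is a factor of i.i.d.\ labels.
\end{lemma}

\begin{pf}
Give the vertices i.i.d.\ uniform labels, and order the neighbors of each vertex by label. For $1\leq i,k\leq\lambda$, let $D_{ik}$ have an edge $x\to y$ if $y$ is the $i$th neighbor of $x$, $x$ is the $k$th neighbor of $y$, and $x$ has the smaller label. Every edge of the graph belongs to some $D_{ik}$. The components of $D_{ik}$ are directed paths, possibly single vertices, and they are almost surely finite because labels increase along them. Using further randomness at its first vertex, color each such path with an independent copy of the Holroyd--Liggett coloring. The $\lambda^2$ colorings together form a proper coloring.

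Let $A,B$ be at distance greater than $2$. Given the labels, the maximal subpaths within $A$ and within $B$ are colored independently, with laws depending only on their lengths. The subpaths within $A$ are determined by the labels within distance $1$ of $A$, and similarly for $B$. So the two restrictions are independent.
\end{pf}

\begin{pfof}{Theorem \ref{lattice}}
For each $j\geq j_0$ and $t\in\{s_j,s'_j\}$, independently, apply Lemma \ref{color} to the graph joining points of $\zd$ at distance at most $2t$. Then apply Lemma \ref{select} to $t^{-1}\zd$ with $\rho=1$, and rescale. This gives a $t$-net in $\zd$. Mark it using fresh i.i.d.\ labels on $\zd$. The first axis of the frame at $x$ points to the lattice neighbor with the largest label, the second to the neighbor with the largest label in an orthogonal direction, and so on. The marked net is independent on sets at distance greater than $Cj^{2d+2}t$, which is less than $a_jt/2$. Give the points of each $N_j$ independent keys, and construct $\cal T$ as in Section \ref{sechier}.

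Lemma \ref{step} remains valid with the noise omitted from $S_j$, $\Gamma_A$ and $\Gamma_B$. In its proof we condition on $N_j$, $N'_j$ and the data of all higher levels, and the sums $U_x$ are not needed. Now $\beta(\Gamma_A,\Gamma_B)=0$ at every level. Iterating gives $\beta_{j_0}(A,B)=0$ whenever $\dist(A,B)\geq a_{j_0}s$, first for bounded $A$ and hence for all $A$. So $S_{j_0}$ is finitely dependent.

Send the $i$th token at $x\in N_{j_0}$ to the lattice point $x+i\theta_xe_1$, where $e_1$ is the first coordinate vector. This is injective, as $2n<s/2$. The resulting graphs $G_1,G_2$ on $\zd$ have edges of bounded length, and are obtained from $S_{j_0}$ by rules of bounded range. This proves the theorem except for its last assertion.

Let $d\geq3$ and $\rho=n^2$. Give the $i$th node $v$ at $x$ the \emph{center} $p_v=x+i\rho^2\theta_xe_1\in\zd$. Since $s=n^{69}$, the centers are at distance at least $\rho^2$ from each other. Take an independent coloring from Lemma \ref{color} in which points within distance $30s$ have different colors. Treat the edges $v\to w$ of $\cal T$ in order of the color at the location of $v$, and then of list position. For each edge, choose a broken line from $p_v$ through some $z\in\ball(p_v,s)$ to $p_w$ such that
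\begin{itemize}
\item it stays at distance more than $3\rho$ from all other centers, and
\item outside $\ball(p_v,\rho)\cup\ball(p_w,\rho)$, it stays at distance more than $2d$ from all earlier lines.
\end{itemize}

To see that this is possible, take $z$ uniformly at random. Its directions from $p_v$ and from $p_w$ have bounded densities. At most $Cn$ centers and earlier segments are within reach. Seen from either endpoint, each of them excludes only directions within angle $C/\rho$ of some two-dimensional plane. As $d\geq3$, the probability of failure is at most $Cn/\rho<1$. The good choices of $z$ form an open set, so we can take the first good one in an enumeration of the points that are rational in the coordinates of $x$. There are finitely many colors, so the whole procedure has bounded range.

Let $H_v=\zd\cap\ball(p_v,2\rho)$. For each edge $v\to w$, take a self-avoiding lattice path from $p_v$ to $p_w$ within distance $d$ of its line. Let $\gamma_v$ be the part strictly between its last visit to $H_v$ and its next visit to $H_w$. By the two conditions above, all the sets $H_v$ and $\gamma_v$ are disjoint. Direct a spanning tree of $H_v$ towards the vertex preceding $\gamma_v$, and continue along $\gamma_v$ into $H_w$.

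Finally, let each remaining lattice point lead to a lattice neighbor which is closer, in graph distance, to the union of these sets, breaking ties by fresh i.i.d.\ labels. The result is a spanning subgraph of the lattice, obtained from $\cal T$ by replacing each node with a finite tree. It is therefore a one-ended spanning tree. It is finitely dependent, being given by a rule of bounded range applied to independent finitely dependent configurations.
\end{pfof}

\section{Open Problems}

\begin{itemize}
\item Is there an isometry-invariant finitely dependent spanning tree of the nearest-neighbor lattice ${\mathbb Z}^2$? Our networks need edges that cross.
\item Our results concern independence. They do not say that the edges at a point can be computed from a small neighborhood of it. For $d\geq4$, can a spanning tree of $\zd$ be obtained from i.i.d.\ labels by a translation-equivariant map of bounded range?
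\item What is the best constant $c$ in (\ref{mix})?
\item Does every one-ended amenable Cayley graph have an invariant finitely dependent one-ended tree with edges of bounded length on its vertices?
\end{itemize}

\end{document}
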